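\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theoA}{Theorem}
\renewcommand{\thetheoA}{\Alph{theoA}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathcal P}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Symmetry breaking on a plane inside a critical ferromagnet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a two-dimensional sheet of XY spins coupled to a critical two-component $|\varphi|^4$ field on $\Z^d$. All interactions are nearest neighbour and $O(2)$ invariant. For $d\ge6$ we prove a Mermin--Wagner theorem: the sheet is never magnetized, and its correlations decay at least as a power of the distance (of its logarithm if $d=6$). For $d=5$ and weak quartic coupling we prove that this fails: a stiff enough sheet is spontaneously magnetized. Its magnetization drops discontinuously to zero when the bulk enters the disordered phase.
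\end{abstract}
\maketitle

Let $d\ge3$ and let $\Pi=\Z^2\times\{0\}\subset\Z^2\times\Z^{d-2}$. Each site $x\in\Z^d$ carries a \emph{bulk} spin $\varphi_x\in\R^2$, and each site $x\in\Pi$ also carries a \emph{sheet} spin $s_x\in\R^2$ of length one. The two components of a spin are marked by $\parallel$ and $\perp$. In a finite set $\Lambda\subset\Z^d$, with all spins outside $\Lambda$ set to $0$, we consider the Gibbs measure with Hamiltonian
\begin{align*}
H={}&\frac12\sum_{x\sim y}|\varphi_x-\varphi_y|^2+\sum_x\Big(\frac g4|\varphi_x|^4+\frac\nu2|\varphi_x|^2\Big)\\
&-J\sum_{x\sim y\text{ in }\Pi}s_x\cdot s_y-\sum_{x\in\Pi}\big(\kappa\, s_x\cdot\varphi_x+h\,s_x^\parallel\big).
\end{align*}
Each edge is counted once, $g>0$, $\nu\in\R$ and $J,\kappa,h\ge0$. The spontaneous magnetization of the sheet is
\[
M^*=\lim_{h\downarrow0}\ \lim_{\Lambda\uparrow\Z^d}\av{s_0^\parallel}.
\]

For $\kappa=0$ the Mermin--Wagner theorem \cite{MW66,Mer67} gives $M^*=0$, and McBryan and Spencer \cite{MS77} showed that correlations decay at least polynomially. A critical bulk mediates long-range many-body forces between the sheet spins, and one can ask whether these forces can order the sheet. Fr\"ohlich and Pfister \cite{FP86} made a rigorous study of the surface of the semi-infinite XY model. In $d=3$, simulations \cite{DBN05} raised the possibility that the surface magnetization jumps at the bulk critical point. Metlitski \cite{Met22} argued that surface correlations decay logarithmically instead; see \cite{KM23} for interior planes. Surface order is predicted when the bulk is tricritical \cite{SJ25}.

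Cuomo and Zhang \cite{CZ23} studied the question in general dimension by field-theoretic methods. They argue that a surface defect cannot break a continuous symmetry if its renormalization flow ends at a fixed point. They also give an exception, which is the continuum version of our model with a \emph{free} bulk, $g=0$, in dimension $4<d<6$, and they attribute it to the moduli space of vacua of the free field. A free bulk can be integrated out exactly. What remains is a planar XY model with pair interaction of order $|x|^{2-d}$, which orders for $d=5$ \cite{KP76,FILS78} and does not order for $d\ge6$ \cite{Pfi81,MMR84}. For $g>0$ there is no such reduction, and the bulk field can no longer be shifted at no cost. We know of no earlier rigorous answer for a stiff sheet in an interacting critical bulk.

We settle the question for the weakly coupled bulk in every dimension above four, and for arbitrary $g$ in dimension $d\ge6$. Absence of order is proved by the complex deformation of \cite{MS77}, applied to the sheet only. Ginibre's inequality allows us to evaluate its cost at the single configuration where the sheet is aligned. Order in $d=5$ is proved by an induction on scales, in which the fluctuations of the sheet are compared with those of a thick slab of bulk around it. The critical cases $d=3$ and $d=4$ remain open.

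\section{Statement of the results}

\subsection{The two-point function of the bulk}
Let $G_\Lambda(x,y)=\av{\varphi_x^\perp\varphi_y^\perp}$ for $\kappa=0$. By Ginibre's inequality, recalled in Section~\ref{sec:rw}, $G_\Lambda$ increases to a translation invariant limit $G$ as $\Lambda\uparrow\Z^d$. The limits defining $M^*$ exist for the same reason. We set
\[
\chi(R)=\sum_{|x|_\infty\le R}G(0,x),\qquad \nu_c=\inf\{\nu:\ \chi(\infty)<\infty\}.
\]
We use the following known facts. The first is a consequence of Simon's inequality \cite{Sim80,Riv80,BFS82}. The second is the infrared bound \cite{FSS76} in its real space form \cite[Appendix~A]{Sok82}. The third is due to Brydges, Helmuth and Holmes \cite[Theorem~1.1]{BHH21}.

\begin{theoA}\label{thmA}
Let $d\ge3$ and $g>0$.
\begin{enumerate}
\item[(i)] If $\nu>\nu_c$, then $G(0,x)$ decays exponentially in $|x|$.
\item[(ii)] The value $\nu_c$ is finite, and $G(0,x)\le C(1+|x|)^{2-d}$ for $\nu\ge\nu_c$.
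\item[(iii)] If $d\ge5$, there is $g_0>0$ such that for $g<g_0$ and $\nu=\nu_c$ the product $|x|^{d-2}G(0,x)$ has a positive limit as $|x|\to\infty$.
\end{enumerate}
\end{theoA}

\subsection{Main results}
The first theorem holds for all values of the couplings. Our interest is in the case $\nu=\nu_c$. The case $\nu>\nu_c$ comes with the same proof and is needed for Corollary~\ref{cor:main}.

\begin{thm}\label{thm1}
Let $g>0$ and $J,\kappa\ge0$. Assume that $\nu>\nu_c$, or that $\nu=\nu_c$ and $d\ge6$. Then $M^*=0$. Moreover, there are $C,\eta>0$ such that for $h=0$, all $x\in\Pi$ with $|x|\ge2$ and all $\Lambda$ containing $0$ and $x$,
\[
\av{s_0\cdot s_x}\le
\begin{cases}
C(\log|x|)^{-\eta}&\text{if }\nu=\nu_c\text{ and }d=6,\\
C|x|^{-\eta}&\text{otherwise.}
\end{cases}
\]
\end{thm}

In dimension five the conclusion is reversed.

\begin{thm}\label{thm2}
Let $d=5$, $g>0$ and $\nu=\nu_c$. Assume that for some $\epsilon>0$ and all large $R$,
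\begin{equation}\label{hyp}
\chi(R)\ge R^{3/2+\epsilon}.
\end{equation}
Then, for every $\kappa>0$, we have $M^*\to1$ as $J\to\infty$.
\end{thm}

For $g<g_0$, Theorem~\ref{thmA}(iii) shows that $\chi(R)$ is of order $R^2$, so \eqref{hyp} holds. This gives the following unconditional statement.

\begin{coro}\label{cor:main}
Let $d\ge5$, $0<g<g_0$ and $\kappa>0$. For $J$ large enough and all $\nu\ge\nu_c$,
\[
M^*>0\quad\text{if and only if}\quad d=5\text{ and }\nu=\nu_c.
\]
In particular, for $d=5$ the function $\nu\mapsto M^*$ is discontinuous at $\nu_c$.
\end{coro}

\begin{rmk}
The order is carried by the plane. The proof of Lemma~\ref{lem:up} shows that $\av{\varphi_w^\parallel}\le C\kappa/(1+\operatorname{dist}(w,\Pi))$, so the bulk is unmagnetized far from $\Pi$.
\end{rmk}

\section{The random walk representation}\label{sec:rw}

Let $V$ be a finite set, with symmetric couplings $K_{ab}\ge0$, $K_{aa}=0$, and fields $h_a\ge0$. Each site $a$ is either \emph{soft} or a \emph{rotor}, and carries a spin $\phi_a\in\R^2$ with angle $\theta_a$. For $t\in[0,\infty)^V$ we define single-site measures $\rho_{a,t}$ as follows. At a soft site,
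\[
\rho_{a,t}(d\phi)=e^{-U(\frac12|\phi|^2+t_a)}\,d\phi,\qquad U(u)=gu^2+(\nu+2d)u.
\]
At a rotor, $\rho_{a,t}$ is the measure $d\theta$ on the circle of radius $\sqrt{1-2t_a}$ if $t_a<\frac12$, and is zero otherwise. For complex fields $k\in(\mathbb C^2)^V$, with the dot product extended bilinearly, let
\[
Z^k(t)=\int\exp\Big(\frac12\sum_{a,b}K_{ab}\,\phi_a\cdot\phi_b+\sum_ak_a\cdot\phi_a\Big)\prod_a\rho_{a,t}(d\phi_a).
\]
We write $Z(t)$ when $k_a=(h_a,0)$. If $Z(t)>0$, we denote the corresponding expectation by $\av\cdot_t$ and set
\[
T_t(a,b)=\av{\phi_a^\perp\phi_b^\perp}_t.
\]
The index $t$ is omitted when $t=0$. For $\Lambda\subset V$, we denote by $Z_\Lambda(t)$ and $G_{\Lambda,t}$ the quantities $Z(t)$ and $T_t$ of the system restricted to $\Lambda$, \emph{with no field}.

Our model is the case $t=0$, with soft sites $x\in\Lambda$ and one rotor $\hat x$ for each $x\in\Pi\cap\Lambda$.

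\begin{theoA}[Ginibre \cite{Gin70}]\label{thmB}
Let $F$ and $F'$ be linear combinations, with nonnegative coefficients, of functions $\cos(n\cdot\theta)\prod_a|\phi_a|^{p_a}$, where $n\in\Z^V$ and the $p_a$ are nonnegative integers. Then $\av F_t\ge0$ and $\av{FF'}_t\ge\av F_t\av{F'}_t$.
\end{theoA}

It follows that $\av F_t$ is nondecreasing in $K$ and $h$. It is also nonincreasing in $t$: at a soft site $t_a$ contributes the factor $e^{-gt_a|\phi_a|^2}$, and at a rotor it shortens the spin.

To a path $\omega=(\omega_0,\dots,\omega_n)$, $n\ge0$, associate the image of the measure
\[
\prod_{i<n}K_{\omega_i\omega_{i+1}}\,dr_0\cdots dr_n\quad\text{on }[0,\infty)^{n+1}
\]
under the map $r\mapsto\sum_ir_i\mathbf 1_{\omega_i}\in[0,\infty)^V$. Let $\PP_{ab}$ be the sum of these measures over all paths from $a$ to $b$, and $\PP^\Lambda_{ab}$ the sum over the paths which stay in $\Lambda$. Both are symmetric in $a,b$. Splitting a holding time at $w$ in two gives, for $F\ge0$,
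\begin{equation}\label{split}
\int t_wF(t)\,\PP_{ab}(dt)=\iint F(t+t')\,\PP_{aw}(dt)\,\PP_{wb}(dt'),
\end{equation}
and similarly for $\PP^\Lambda$. The next formula is a form of the representation of Brydges, Fr\"ohlich and Spencer \cite{BFS82}. We include its proof because we need complex fields.

\begin{prop}\label{prop:bfs}
Let $\delta_{ab}=\frac12(k_a\cdot k_b-h_ah_b)$. If $Z(t)>0$, then
\[
Z^k(t)=\sum_{n\ge0}\frac1{n!}\sum_{a_1,b_1,\dots,a_n,b_n}\int Z(t+t^1+\dots+t^n)\prod_{i=1}^n\delta_{a_ib_i}\PP_{a_ib_i}(dt^i).
\]
\end{prop}

\begin{proof}
Fix $A>\max_a\sum_bK_{ab}$. Suppose first that each $\rho_{a,t}$ has a density $e^{-Au}f_a(u)$, where $u=\frac12|\phi|^2+t_a$ and $f_a$ is a Schwartz function on $\R$. This is the case at soft sites. Writing $f_a$ as a Fourier integral and computing the Gaussian integral in $\phi$, we get
\[
Z^k(t)=\int\mu(d\xi)\,e^{-\sum_a(A+i\xi_a)t_a}\exp\Big(\frac12\sum_{a,b}R^\xi_{ab}\,k_a\cdot k_b\Big).
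\]
Here $\mu$ is a finite complex measure on $\R^V$ which does not depend on $k$ or $t$, and
\[
R^\xi_{ab}=(A+i\xi-K)^{-1}_{ab}=\int e^{-\sum_c(A+i\xi_c)t'_c}\,\PP_{ab}(dt')
\]
by the Neumann series. Expanding $\exp(\sum R^\xi_{ab}\delta_{ab})$ gives the formula. All sums and integrals converge absolutely, since $R^0_{ab}<\infty$.

At a rotor, let $e^{-Au}f_a(u)$ be a smooth approximation of the Dirac mass at $\frac12$, supported in $[\frac14,\frac34]$. The approximate partition functions at $t$ are bounded by $Ce^{-A\sum t_a}$, uniformly in the approximation. They converge whenever no rotor coordinate of $t$ equals $\frac12$. Along a given path each coordinate of $t^i$ is either zero or has a density, so the exceptional set is negligible, and dominated convergence applies.
\end{proof}

\begin{coro}\label{cor:rw}
If $Z(t)>0$, then
\begin{align}
T_t(a,b)&=\int\frac{Z(t+t')}{Z(t)}\,\PP_{ab}(dt')\ \ge0,\label{rwT}\\
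\av{\phi_a^\parallel}_t&=\sum_bT_t(a,b)\,h_b,\label{ward}\\
\av{|\phi_a|^2}_t&\le2T_t(a,a)+\av{\phi_a^\parallel}_t^2.\label{square}
\end{align}
Moreover, for $a,b\in\Lambda\subset V$,
\begin{equation}\label{excursion}
\int\frac{Z(t+t')}{Z(t)}\,\PP^\Lambda_{ab}(dt')\le G_{\Lambda,t}(a,b)\le G_\Lambda(a,b).
\end{equation}
\end{coro}

\begin{proof}
For \eqref{rwT}, take $k_b=(h_b,\varepsilon_b)$ in Proposition~\ref{prop:bfs} and compare the terms of second order. Next take $k_b=(h_b,0)+\varepsilon(1,i)\mathbf 1_{b=a}$. The term of order $\varepsilon$ gives \eqref{ward}. The term of order $\varepsilon^2$ gives
\[
\av{(\phi_a^\parallel)^2-(\phi_a^\perp)^2}_t=\sum_bh_b\int\frac{Z(t+t')}{Z(t)}\,\av{\phi_a^\parallel}_{t+t'}\,\PP_{ab}(dt').
\]
Since $\av{\phi_a^\parallel}_{t+t'}\le\av{\phi_a^\parallel}_t$, this proves \eqref{square}.

For \eqref{excursion}, switch off the fields in $\Lambda$ and the couplings between $\Lambda$ and $V\setminus\Lambda$. Up to a factor which does not depend on $(t_a)_{a\in\Lambda}$, the ratio $Z(t)/Z_\Lambda(t)$ is the expectation, in this decoupled system, of the exponential of the removed terms. Expanding the exponential and using Theorem~\ref{thmB}, we see that this ratio is nonincreasing in $(t_a)_{a\in\Lambda}$. Hence
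\[
\frac{Z(t+t')}{Z(t)}\le\frac{Z_\Lambda(t+t')}{Z_\Lambda(t)}
\]
for $t'$ supported in $\Lambda$, and \eqref{rwT} for the system on $\Lambda$ gives the first inequality. The second holds because $2G_{\Lambda,t}(a,b)$ is the expectation of $\phi_a\cdot\phi_b$, which is nonincreasing in $t$.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}

\subsection{An a priori estimate}
Let $V$ be the disjoint union of $\Lambda$ and $S$, where $S$ consists of rotors and the field vanishes on $\Lambda$. We put on $S$ the conductances
\[
W_{xy}=K_{xy}+\sum_{a,b\in\Lambda}K_{xa}\,G_\Lambda(a,b)\,K_{by}.
\]
They would be the effective couplings if the spins in $\Lambda$ were Gaussian with covariance $G_\Lambda$. Up to constants, the McBryan--Spencer bound for these couplings remains true for the interacting system.

\begin{lem}\label{lem:mw}
For all $q\in\Z^S$ and $v\in\R^S$,
\[
\av{\cos(q\cdot\theta)}\le4\exp\Big(-\frac12\,q\cdot v+\mathcal E(v)+\sum_{x\in S}h_x(\cosh v_x-1)\Big),
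\]
where $\mathcal E(v)=\frac12\sum_{x,y\in S}W_{xy}\big(\cosh(v_x-v_y)-1\big)$.
\end{lem}

\begin{proof}
We may assume that $\gamma=q\cdot v>0$. The density of $(\theta_x)_{x\in S}$ is proportional to
\[
f(\theta)=\exp\Big(\frac12\sum_{x,y\in S}K_{xy}\cos(\theta_x-\theta_y)+\sum_{x\in S}h_x\cos\theta_x\Big)\,Z_\Lambda^{k(\theta)},
\]
where $Z_\Lambda^{k(\theta)}$ is the partition function on $\Lambda$ in the field $k_a(\theta)=\sum_{x\in S}K_{xa}(\cos\theta_x,\sin\theta_x)$. The function $f$ is even, periodic and entire. Its Fourier coefficients are proportional to $\av{\cos(n\cdot\theta)}\ge0$. Normalize them to a symmetric probability $P$ on $\Z^S$, so that
\[
\sum_nP(n)\,e^{n\cdot v}=\frac{f(iv)}{f(0)}.
\]

By Theorem~\ref{thmB},
\[
P(n+q)+P(n-q)\ge2\av{\cos(q\cdot\theta)}\,P(n).
\]
Let $p=P(|n\cdot v|\ge\gamma/2)$, and sum this inequality over the $n$ with $|n\cdot v|<\gamma/2$. For such $n$ we have $(n+q)\cdot v>\gamma/2$ and $(n-q)\cdot v<-\gamma/2$. Hence $p\ge2(1-p)\av{\cos(q\cdot\theta)}$. Distinguishing $p\le\frac12$ from $p>\frac12$, and then using Markov's inequality, we get
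\begin{equation}\label{dual}
\av{\cos(q\cdot\theta)}\le2p\le4e^{-\gamma/2}\,\frac{f(iv)}{f(0)}.
\end{equation}

Now apply Proposition~\ref{prop:bfs} to the system on $\Lambda$ with fields $\sum_{x\in S}K_{xa}$, taking $k=k(iv)$. The coefficients
\[
\delta_{ab}=\frac12\sum_{x,y\in S}K_{xa}K_{yb}\big(\cosh(v_x-v_y)-1\big)
\]
are nonnegative. Integrating $t^n,t^{n-1},\dots,t^1$ in turn with \eqref{excursion} gives
\[
Z_\Lambda^{k(iv)}\le Z_\Lambda^{k(0)}\exp\Big(\sum_{a,b}\delta_{ab}\,G_\Lambda(a,b)\Big).
\]
Therefore $f(iv)/f(0)\le\exp\big(\mathcal E(v)+\sum_xh_x(\cosh v_x-1)\big)$, and \eqref{dual} gives the lemma.
\end{proof}

\subsection{Back to the lattice}
In our model $W_{xy}\le W(x-y)$, where
\[
W(z)=J\mathbf 1_{|z|=1}+\kappa^2G(0,z),\qquad z\in\Pi.
\]
Write $[y]=3+|y|$. For $y,y'\in\Pi$ with $|y|\le|y'|$, set $r=|y-y'|/[y]$. Then
\[
0\le\log[y']-\log[y]\le\log(1+r),
\]
and for $0\le\lambda\le1$,
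\begin{equation}\label{cosh}
\cosh\big(\lambda\log(1+r)\big)-1\le\frac{\lambda^2r^2}{2(1+r)}\le\lambda^2\min(r,r^2).
\end{equation}
Fix $x\in\Pi$.

Suppose first that $\nu>\nu_c$ or $d\ge7$. Then $\sum_{z\in\Pi}|z|^2W(z)<\infty$ by Theorem~\ref{thmA}. Take $v_y=\lambda(\log[x]-\log[y])_+$. By \eqref{cosh},
\[
\mathcal E(v)\le\lambda^2\sum_{y\in\Pi,\,|y|<|x|}\ \sum_{z\in\Pi}W(z)\frac{|z|^2}{[y]^2}\le C_1\lambda^2\log[x].
\]

Suppose next that $\nu=\nu_c$ and $d=6$. Then $W(z)\le C[z]^{-4}$, so that
\[
\sum_{z\in\Pi}W(z)\min\Big(\frac{|z|}{[y]},\frac{|z|^2}{[y]^2}\Big)\le C\,\frac{\log[y]}{[y]^2}.
\]
Take $v_y=\lambda(\log\log[x]-\log\log[y])_+$. For $|y|\le|y'|$ we have $|v_y-v_{y'}|\le\frac\lambda{\log[y]}\log(1+r)$. By \eqref{cosh},
\[
\mathcal E(v)\le C\lambda^2\sum_{y\in\Pi,\,|y|<|x|}\frac1{[y]^2\log[y]}\le C_1\lambda^2\log\log[x].
\]

In both cases choose $\lambda=\min(1,1/(4C_1))$. Since $v_x=0$, Lemma~\ref{lem:mw} with $h=0$ and $q=\mathbf 1_0-\mathbf 1_x$ gives the stated decay with $\eta=\lambda/4$. Now take $h>0$ and $q=\mathbf 1_0$. As $v$ has finite support, the field term in Lemma~\ref{lem:mw} tends to $0$ with $h$, uniformly in $\Lambda$. Hence $M^*$ satisfies the same bound for every $x$, and $M^*=0$. \qed

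\begin{rmk}
Lemma~\ref{lem:mw} allows $\Lambda$ to consist of rotors, and parts (i) and (ii) of Theorem~\ref{thmA} are also valid for the XY model. The same proof therefore applies to the XY model on $\Z^d$ with an arbitrary coupling $J\ge0$ on the edges of $\Pi$, above the bulk critical temperature for $d\ge3$ and at that temperature for $d\ge6$.
\end{rmk}

\section{Proof of Theorem~\ref{thm2}}

From now on $d=5$, $\nu=\nu_c$, $J>0$ and $h>0$. Since $M^*$ is nondecreasing in $\kappa$, we may assume that $\kappa\le1$. Unless stated otherwise, constants depend only on $g$. We shall show that $\av{(s_0^\perp)^2}$ is small for large $J$, uniformly in $h$.

\subsection{A priori estimates between the sheet and the bulk}
For $w\in\Z^5$ let $\ell(w)=\kappa\sum_{x\in\Pi}G(x,w)$. This is the linear response of the bulk to an aligned sheet. By Theorem~\ref{thmA}(ii),
\begin{equation}\label{ell}
\ell(w)\le\frac{C\kappa}{1+\operatorname{dist}(w,\Pi)}.
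\end{equation}

\begin{lem}\label{lem:up}
In a finite volume $\Lambda$, let $u\in\Pi\cap\Lambda$, $w,w'\in\Lambda$, and let $t$ satisfy $Z(t)>0$. Then, with $x,x'$ ranging over $\Pi\cap\Lambda$,
\begin{align}
T_t(\hat u,w)&\le\kappa\sum_xT_t(\hat u,\hat x)\,G(x,w)\le\ell(w),\label{up1}\\
T(w,w')&\le G(w,w')+\kappa^2\sum_{x,x'}G(w,x)\,T(\hat x,\hat x')\,G(x',w'),\label{up2}\\
\av{|\varphi_w|^2}_t&\le2G_{\Lambda,t}(w,w)+\ell(w)^2.\label{up3}
\end{align}
\end{lem}

\begin{proof}
In \eqref{rwT}, cut the path at its last visit $\hat x$ to the sheet. The next step has weight $\kappa$, and the rest of the path stays in $\Lambda$ and is bounded by \eqref{excursion}. Since $T_t(\hat u,\hat x)\le1$, this proves \eqref{up1}.

For \eqref{up2}, the paths which avoid the sheet contribute at most $G(w,w')$. By the same cut, the others contribute at most $\kappa\sum_{x'}T(w,\hat x')G(x',w')$, to which we apply \eqref{up1}.

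By Theorem~\ref{thmB}, $\av{|\varphi_w|^2}_t$ and $\av{\varphi_w^\parallel}_t$ increase if we set $t$ to zero on the sheet and let $h\to\infty$. The limit is the system on $\Lambda$ in the field $\kappa\mathbf 1_\Pi$. In that system $T_t\le G_{\Lambda,t}$ by \eqref{excursion}, so $\av{\varphi_w^\parallel}_t\le\ell(w)$ by \eqref{ward}. Now \eqref{square} gives \eqref{up3}.
\end{proof}

We have $2\phi_a^\perp\phi_b^\perp=|\phi_a||\phi_b|\big(\cos(\theta_a-\theta_b)-\cos(\theta_a+\theta_b)\big)$. Thus $T(a,b)$ is the difference of two quantities which are nondecreasing in $\Lambda$, and bounded by \eqref{up3}. It has a limit as $\Lambda\uparrow\Z^5$, which does not depend on the exhaustion and is therefore invariant under the translations of $\Pi$. In the statements below, $T$ and all second moments refer to this limit. For a finite linear combination $Y$ of transverse components we write $\|Y\|=\av{Y^2}^{1/2}$. Inequality \eqref{up2} passes to the limit by dominated convergence.

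The main estimate is a reverse form of \eqref{up1}. Its proof compares the weight of a path with the weights of its two pieces, as in Fr\"ohlich's work on triviality \cite{Fro82}, and then applies Jensen's inequality.

\begin{lem}\label{lem:low}
Let $Q\subset\Pi$ and $D\subset\Z^5$ be finite, and set
\[
\tau(x)=\sum_{u\in Q}T(\hat u,\hat x),\qquad\Gamma(w)=\sum_{y\in D}G(w,y),\qquad N=\sum_{x\in Q}\tau(x)\Gamma(x).
\]
If $N>0$, then
\[
\sum_{u\in Q,\,y\in D}T(\hat u,y)\ \ge\ \kappa N\exp\Big(-\frac{3g\,\sup_\Pi\tau}N\sum_{x\in Q}\sum_{w\in\Z^5}G(x,w)\,\ell(w)^2\,\Gamma(w)\Big).
\]
\end{lem}

\begin{proof}
We work first in a finite volume $\Lambda\supset Q\cup D$, where we write $\tau_\Lambda$ for $\tau$. Cut the path from $\hat u$ to $y$ at its last visit $\hat x$ to the sheet, and keep only the terms with $x\in Q$:
\begin{equation}\label{cut}
T(\hat u,y)\ge\kappa\sum_{x\in Q}\iint\frac{Z(t+t')}{Z(0)}\,\PP_{\hat u\hat x}(dt)\,\PP^\Lambda_{xy}(dt').
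\end{equation}
Let $Z(t)>0$ and let $t'$ be supported in $\Lambda$. Since $U$ is quadratic, for $0\le\lambda\le1$,
\[
\frac d{d\lambda}\log\frac{Z(t+\lambda t')}{Z_\Lambda(\lambda t')}
=-g\sum_{w\in\Lambda}t'_w\Big(\av{|\varphi_w|^2}_{t+\lambda t'}-2G_{\Lambda,\lambda t'}(w,w)+2t_w\Big).
\]
By \eqref{up3} and $G_{\Lambda,t+\lambda t'}\le G_{\Lambda,\lambda t'}$, the bracket is at most $\ell(w)^2+2t_w$. Hence
\begin{equation}\label{factor}
Z(t+t')\ge Z(t)\,\frac{Z_\Lambda(t')}{Z_\Lambda(0)}\,e^{-X},\qquad X=g\sum_{w\in\Lambda}t'_w\big(\ell(w)^2+2t_w\big).
\end{equation}
This also holds, trivially, when $Z(t)=0$. Consider the positive measure
\[
\mu(dt,dt')=\sum_{u,x\in Q}\sum_{y\in D}\frac{Z(t)}{Z(0)}\PP_{\hat u\hat x}(dt)\ \frac{Z_\Lambda(t')}{Z_\Lambda(0)}\PP^\Lambda_{xy}(dt').
\]
By \eqref{rwT} its mass is $N_\Lambda=\sum_{x\in Q}\tau_\Lambda(x)\sum_{y\in D}G_\Lambda(x,y)$, which tends to $N$. By \eqref{cut}, \eqref{factor} and Jensen's inequality,
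\begin{equation}\label{jensen}
\sum_{u\in Q,\,y\in D}T(\hat u,y)\ge\kappa N_\Lambda\exp\Big(-\frac1{N_\Lambda}\int X\,d\mu\Big).
\end{equation}

It remains to bound the mean local times. By \eqref{split} and \eqref{excursion},
\[
\int t'_w\,\frac{Z_\Lambda(t')}{Z_\Lambda(0)}\,\PP^\Lambda_{xy}(dt')\le G(x,w)\,G(w,y).
\]
By \eqref{split}, \eqref{rwT} and two applications of \eqref{up1},
\begin{align*}
\sum_{u\in Q}\int t_w\,\frac{Z(t)}{Z(0)}\,\PP_{\hat u\hat x}(dt)
&=\sum_{u\in Q}\int T_t(w,\hat x)\,\frac{Z(t)}{Z(0)}\,\PP_{\hat uw}(dt)\\
&\le\ell(w)\sum_{u\in Q}T(\hat u,w)\le\ell(w)\,\kappa\sum_{x'}\tau_\Lambda(x')\,G(x',w).
\end{align*}
Therefore
\[
\int X\,d\mu\le g\sum_{x\in Q}\sum_wG(x,w)\,\Gamma(w)\,\ell(w)\Big(\tau_\Lambda(x)\,\ell(w)+2\kappa\sum_{x'}\tau_\Lambda(x')\,G(x',w)\Big).
\]
We have $\tau_\Lambda\le|Q|$, the function $\ell$ is bounded, and $\sum_wG(x,w)\Gamma(w)<\infty$ in dimension five. So we can let $\Lambda\uparrow\Z^5$ by dominated convergence. In the limit the last bracket is at most $3\ell(w)\sup_\Pi\tau$, and \eqref{jensen} gives the lemma.
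\end{proof}

\subsection{Rigidity of thick slabs}
Let $Q_L=\{0,\dots,L-1\}^2$, which we also regard as a subset of $\Pi$. For a finite nonempty $B\subset\Z^3$, let $\Phi_{L,B}$ be the average of $\varphi^\perp$ over $Q_L\times B$. The next lemma is a real space version of the Gaussian domination bound of \cite{FSS76}. It uses only reflections in the two directions of $\Pi$, which remain symmetries in the presence of the sheet.

\begin{lem}\label{lem:rp}
If $L$ is a power of $2$, then $\|\Phi_{2L,B}-\Phi_{L,B}\|\le|B|^{-1/2}$. Moreover $\|s_x^\perp-s_y^\perp\|\le J^{-1/2}$ for neighbours $x,y\in\Pi$.
\end{lem}

\begin{proof}
Take $\Lambda$ symmetric under $x_1\mapsto1-x_1$. Let $(\zeta_a)$ be the spins, of the bulk and of the sheet, in the layer $\{x_1=0\}$. Let $(\zeta'_a)$ be their mirror images, and let $K_a\in\{1,J\}$ be the coupling between $\zeta_a$ and $\zeta'_a$. The law of $(\zeta,\zeta')$ has the form
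\[
e^{-\frac12\sum_aK_a|\zeta_a-\zeta'_a|^2}\rho(d\zeta)\,\rho(d\zeta')
\]
for a finite positive measure $\rho$. The function
\[
b\mapsto\iint e^{-\frac12\sum_aK_a|\zeta_a-\zeta'_a-b_a|^2}\rho(d\zeta)\,\rho(d\zeta')
\]
has a nonnegative Fourier transform, so it is maximal at $b=0$. Expanding to second order in $b$, we get, for all real $(f_a)$,
\[
\Big\|\sum_af_a\big(\zeta_a^\perp-(\zeta'_a)^\perp\big)\Big\|^2\le\sum_a\frac{f_a^2}{K_a}.
\]
This passes to the infinite volume limit, and the second coordinate direction is treated in the same way. The second claim follows.

Let $Y_n$ be the average of $\varphi^\perp$ over $\{n\}\times\{0,\dots,L-1\}\times B$. We have just seen that $\|Y_1-Y_0\|^2\le1/(L|B|)$. Now take $\Lambda$ symmetric under $x_1\mapsto-x_1$. Given the layer $\{x_1=0\}$, the variables $Y_n$ and $Y_{-n}$ are independent and have the same law. So $\av{(Y_n-Y_0)(Y_{-n}-Y_0)}\ge0$. In the limit, translation invariance gives
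\[
\|Y_{2n}-Y_0\|^2=\|Y_n-Y_{-n}\|^2\le2\|Y_n-Y_0\|^2.
\]
By induction $\|Y_L-Y_0\|^2\le1/|B|$. Consequently, translating $\Phi_{L,B}$ by $L$ along either axis of $\Pi$ changes it by at most $|B|^{-1/2}$ in norm. Finally, $\Phi_{2L,B}$ is the average of four translates of $\Phi_{L,B}$, reached in $0$, $1$, $1$ and $2$ such steps.
\end{proof}

\subsection{Induction on the scale}
Let $S_R$ be the average of $s^\perp$ over $Q_R$, and let $\sigma(R)=\|S_R\|$.

\begin{lem}\label{lem:rec}
There are constants $C,C_2$ such that, for all powers of two $4\le R\le L$,
\[
\sigma(R)\le\frac{C\,R^{3+C_2\kappa^2}}{\kappa\,\chi(R/2)}\Big(\frac{\log L}{R^{3/2}}+\frac1L+\sigma(L)\Big).
\]
\end{lem}

\begin{proof}
We begin with a general observation. Let $F\ge0$ be a translation invariant, positive semidefinite kernel on $\Z^k$, and let $I=\{0,\dots,r-1\}^k$. Then, for all $x\in\Z^k$,
\begin{equation}\label{pd}
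\sum_{u\in I}F(u,x)\le\frac{2^k}{|I|}\sum_{u,u'\in I}F(u,u').
\end{equation}
Indeed, average $F(u,x)=F(u+a,x+a)$ over $a\in I$. The points $u+a$ lie in a union of $2^k$ translates of $I$, and we apply the Cauchy--Schwarz inequality to each of them.

We may assume that $\sigma(R)>0$. We apply Lemma~\ref{lem:low} with $Q=Q_R$ and $D=Q_R\times B$, where $B=\{0,\dots,R-1\}^3$. Write $\chi=\chi(R/2)$. By definition and by \eqref{pd},
\[
\sum_{x\in Q}\tau(x)=R^4\sigma(R)^2,\qquad\sup_\Pi\tau\le4R^2\sigma(R)^2.
\]
For $x\in Q$, the cube $D$ contains a closed orthant of $\{y:|y-x|_\infty\le R/2\}$. Thus $\Gamma(x)\ge2^{-5}\chi$, and
\[
N\ge2^{-5}R^4\sigma(R)^2\chi.
\]
Splitting $D$ into $2^5$ cubes of side $R/2$ and applying \eqref{pd} to $G$, we also get $\Gamma(w)\le2^{10}\chi$ for every $w$.

Fix $x\in Q$, and let $A_j=\{w:2^j\le1+|w-x|<2^{j+1}\}$. By Theorem~\ref{thmA}(ii) and \eqref{ell},
\begin{equation}\label{shell}
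\sum_{w\in A_j}G(x,w)\,\ell(w)^2\le C\kappa^2\,2^{-3j}\,2^{2j}\sum_{z\in\Z^3,\,|z|\le2^{j+1}}(1+|z|)^{-2}\le C\kappa^2.
\end{equation}
If $2^j\le R^3$ we use $\Gamma\le2^{10}\chi$. If $2^j>R^3$ we use $\Gamma\le CR^52^{-3j}$ on $A_j$, and the sum of these bounds over $j$ is at most a constant. Since $\chi\ge G(0,0)>0$, we obtain
\[
\sum_wG(x,w)\,\ell(w)^2\,\Gamma(w)\le C\kappa^2\chi\log R.
\]
The exponential in Lemma~\ref{lem:low} is therefore at least $R^{-C_2\kappa^2}$. As $|Q||D|=R^7$,
\begin{equation}\label{step1}
\sigma(R)\,\|\Phi_{R,B}\|\ge\av{S_R\,\Phi_{R,B}}\ge2^{-5}\kappa\,\chi\,R^{-3-C_2\kappa^2}\sigma(R)^2.
\end{equation}

Next, Lemma~\ref{lem:rp} gives
\begin{equation}\label{step2}
\|\Phi_{R,B}\|\le\|\Phi_{L,B}\|+R^{-3/2}\log_2(L/R).
\end{equation}

Finally, average \eqref{up2} over $w,w'\in Q_L\times B$. The sum of $G(w,\cdot)$ over any translate of $\Pi$ is bounded, so the first term contributes at most $CL^{-2}$. The second term contributes the squared norm of
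\[
\frac\kappa{|B|}\sum_{z\in B}\sum_{x\in\Pi}G\big(x,(0,z)\big)\,S_L^x,
\]
where $S_L^x$ is the translate of $S_L$ by $x$. This norm is at most $\sigma(L)\sup\ell$. Hence
\begin{equation}\label{step3}
\|\Phi_{L,B}\|\le CL^{-1}+C\sigma(L).
\end{equation}
The lemma follows from \eqref{step1}, \eqref{step2} and \eqref{step3}.
\end{proof}

We can now prove Theorem~\ref{thm2}. We may assume that $\epsilon\le\frac12$ and, by monotonicity of $M^*$ in $\kappa$, that $C_2\kappa^2\le\epsilon/2$. Let $\alpha=\epsilon/4$ and fix an integer $p\ge2/\alpha$.

Let $R$ be a large power of two and let $L=R^p$. Suppose that $\sigma(L)\le L^{-\alpha}$, so that $\sigma(L)\le R^{-2}$. By Lemma~\ref{lem:rec} and \eqref{hyp},
\[
\sigma(R)\le C'R^{3/2-\epsilon/2}\big(R^{-3/2}\log R+R^{-2}\big),
\]
where $C'$ depends only on $g,\kappa,\epsilon$. Hence there is $R_0$, independent of $J$ and $h$, such that for all powers of two $R\ge R_0$,
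\begin{equation}\label{induction}
\sigma(R^p)\le(R^p)^{-\alpha}\quad\Longrightarrow\quad\sigma(R)\le R^{-\alpha}.
\end{equation}

The field provides the starting point of the induction. By \eqref{ward} and Fatou's lemma, $h\sum_{x\in\Pi}T(\hat0,\hat x)\le1$. As $T\ge0$, it follows that $\sigma(L)^2\le1/(hL^2)$. So, for fixed $h>0$, we have $\sigma(L)\le L^{-\alpha}$ for all large $L$. Starting from $L=R^{p^n}$ with $n$ large and applying \eqref{induction} $n$ times, we get $\sigma(R)\le R^{-\alpha}$ for every power of two $R\ge R_0$ and all $J,h>0$.

By the second claim of Lemma~\ref{lem:rp},
\[
\|s_0^\perp\|\le\sigma(R)+\|s_0^\perp-S_R\|\le R^{-\alpha}+2RJ^{-1/2}.
\]
Inequality \eqref{square} at the rotor $\hat0$ reads $\av{s_0^\parallel}^2\ge1-2\|s_0^\perp\|^2$. Letting $h\downarrow0$, we conclude that
\[
(M^*)^2\ge1-2\big(R^{-\alpha}+2RJ^{-1/2}\big)^2.
\]
Since $0\le M^*\le1$, the theorem follows on letting $J\to\infty$ and then $R\to\infty$. \qed

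\begin{rmk}
Dimension five is borderline for this proof. By \eqref{shell}, the magnetization induced by the sheet can screen the bulk by a constant factor on every dyadic scale. We can afford the resulting loss $R^{C_2\kappa^2}$ because \eqref{hyp} leaves a power of $R$ to spare. For $d\le4$ the infrared bound no longer makes $\ell$ finite, and neither of our arguments applies at $\nu_c$. In particular, we do not prove the logarithmic decay predicted for $d=3$ in \cite{Met22,KM23}.
\end{rmk}

\end{document}
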